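# A short proof of the Hartl–Pirashvili–Vespa classification of polynomial functors on free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl, Pirashvili and Vespa proved that functors on free algebras over a unitary set operad are equivalent to pseudo-Mackey functors, and that free groups and free monoids have the same polynomial functors. We give short, self-contained proofs of both theorems. The first follows from one formula, a sum over the subsets of the apex of a span. The second follows from two facts about the shear $y\mapsto xy$: inverting shears turns the category of free monoids into that of free groups, and a polynomial functor makes every shear unipotent. The same argument compares free loops with free unital magmas.

## 1. The theorems

Let $\mathcal A$ be an additive category in which idempotents split. The case treated in [HPV] is $\mathcal A=\mathrm{Ab}$.

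Let $\mathcal P$ be a symmetric set operad, with inputs indexed by finite sets. We assume that $\mathcal P$ is *unitary*, meaning that $\mathcal P(\emptyset)$ has a single element $e$. In particular, $\omega(e,\dots,e)=e$ for every operation $\omega$.

Write $\langle X\rangle$ for the free $\mathcal P$-algebra on $X$. The category $\mathrm{Free}(\mathcal P)$ has finite sets as objects, and its arrows $X\to Y$ are the homomorphisms $\langle X\rangle\to\langle Y\rangle$. For the associative operad $\mathcal As$, this is the category $\mathbf{mon}$ of free monoids. The category $\mathbf{gr}$ is defined in the same way from the free groups $\mathrm{Fr}(X)$, and $j:\mathbf{mon}\to\mathbf{gr}$ is the canonical functor.

A *decorated map* $\varphi:S\rightsquigarrow X$ is a map of finite sets together with an operation $\omega_x\in\mathcal P(\varphi^{-1}x)$ for each $x\in X$. Decorated maps compose by substitution of operations. An ordinary bijection is regarded as decorated by identity operations. We need two constructions.

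* **Restriction.** For $T\subseteq S$, inserting $e$ in all inputs outside $T$ gives a decorated surjection $\varphi_T:T\rightsquigarrow\varphi T$. An ordinary map $f$ on $S$ likewise restricts to a surjection $f_T:T\to fT$.
* **Pullback.** Given $f:S\to Y$ and $\psi:S'\rightsquigarrow Y$, put $R=S\times_YS'$, with projections $\chi:R\rightsquigarrow S$ and $h:R\to S'$. The fibre $\chi^{-1}(s)\cong\psi^{-1}(fs)$ carries the operation of $\psi$ at $fs$.

**Definition** ([BDFP, HPV]). A *pseudo-Mackey functor* $M$ consists of objects $M(X)\in\mathcal A$, a covariant functor structure $M_*$ for surjections, and a contravariant functor structure $M^*$ for decorated surjections, subject to two axioms.

* **(M1)** $M_*(b)M^*(b)=1$ for every bijection $b$.
* **(M2)** For surjective $f$ and $\psi$ with pullback as above,
$$M^*(\psi)M_*(f)=\sum_{U\subseteq R,\ \chi U=S,\ hU=S'}M_*(h_U)\,M^*(\chi_U).$$

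Morphisms are families of maps natural for both structures. We denote the resulting category by $\mathrm{PMack}(\mathcal P,\mathcal A)$.

In [HPV] only the sets $\{1,\dots,m\}$ are used. Numbering each finite set shows that the two conventions are equivalent, since by (M1) a term of (M2) does not depend on the numbering of $U$. To avoid size questions, take all finite sets to be hereditarily finite.

Write $\mathrm{Pol}_n$ for the category of reduced functors of degree at most $n$; the definition is recalled in §2. For $\mathcal A=\mathrm{Ab}$, the following are the three theorems stated in the introduction of [HPV].

**Theorem A.** *There is an equivalence $\mathrm{Fun}(\mathrm{Free}(\mathcal P),\mathcal A)\simeq\mathrm{PMack}(\mathcal P,\mathcal A)$, natural in $\mathcal P$.*

**Theorem B.** *Restriction along $j$ is an isomorphism of categories $\mathrm{Pol}_n(\mathbf{gr},\mathcal A)\cong\mathrm{Pol}_n(\mathbf{mon},\mathcal A)$.*

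**Theorem C.** *The category $\mathrm{Pol}_n(\mathbf{gr},\mathcal A)$ is equivalent to the full subcategory of those $M\in\mathrm{PMack}(\mathcal As,\mathcal A)$ that vanish on $\emptyset$ and on all sets with more than $n$ elements.*

### Previous proofs

The commutative case is due to Baues, Dreckmann, Franjou and Pirashvili [BDFP].

The proof of Theorem A in [HPV, §§3–4] is a chain of equivalences. It passes through Mackey functors on one double category and "$\mathcal M$-functors" on another. It then applies covariant and contravariant operadic versions of Pirashvili's Dold–Kan theorem [Pi], which are obtained from projective generators and the Gabriel–Popescu theorem. General Dold–Kan theorems, such as those of [Sł, LS], address this last ingredient. Xantcha [X1, X2] gave related combinatorial classifications, first for functors on modules, using his labyrinth category, and then for functors on pointed categories.

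The proof of Theorem B in [HPV, §5] constructs universal linear categories for functors of degree at most $n$. It computes their morphism groups through powers of augmentation ideals, and compares the answers for monoids and groups. Djament, Pirashvili and Vespa [DPV, Proposition 2.7] later gave a much shorter computation for groups.

The simplest route to Theorem B that I know from the literature inserts that computation, and its monoid analogue, into the argument of [HPV]. That route must still show that $G\mapsto\mathbb Z[G^k]/I^{n+1}$ has degree at most $n$, that it is the universal such quotient of $\mathbb Z[G^k]$, and that it is unchanged by group completion. It must then pass from these quotients to functor categories.

### What is new

The contribution is the proofs.

1. Theorem A is proved by writing down two inverse functors. Both directions rest on the single formula $(\star)$ of §3. No Dold–Kan theorem, Morita theory or intermediate functor category is used.
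2. Theorem B is reduced, by a formal localization argument, to the identity $(F(s)-1)^{n+1}=0$ for a shear $s$. No group rings, augmentation ideals, polynomial maps or universal polynomial quotients are used.
3. The same proof gives the comparison of loops with unital magmas (§5), which is announced without proof in the introduction of [HPV].

Several ingredients are familiar. The idempotents of §2 go back to Eilenberg and Mac Lane [EM]. Formula $(\star)$ merges the separate covariant and contravariant formulas of [Pi] and [HPV, §3], and similar sums over subsets occur in [BDFP, X1]. The alternating sum in Lemma 2 is of the kind used in [DPV, Proposition 2.7], and [HPV] also inverts unipotent elements, in truncated monoid rings. The shear criterion for a monoid to be a group is folklore. The compatibility of localization with coproducts is standard (compare [Da]). We prove everything that we use, apart from the existence of free algebras and of localizations.

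## 2. Cross-effects

Let $F$ be a functor from $\mathrm{Free}(\mathcal P)$ or $\mathbf{gr}$ to $\mathcal A$. For $A\subseteq X$, define three homomorphisms on generators:

* $i_A:A\to X$ is the inclusion;
* $r_A:X\to A$ fixes $A$ and sends the other generators to $e$;
* $\delta_A:X\to X$ sends $A$ to $e$ and fixes the other generators.

Thus $r_Ai_A=1$ and $i_Ar_A=\delta_{X\setminus A}$. Put $d_A=F(\delta_A)$. The $d_x$, for $x\in X$, are commuting idempotents, and $d_A=\prod_{x\in A}d_x$. Hence the endomorphisms
$$p_A=\prod_{x\in A}(1-d_x)\prod_{x\in X\setminus A}d_x\qquad(A\subseteq X)$$
of $F(X)$ are orthogonal idempotents with sum $1$.

Let $\mathrm{cr}F(X)$ be the image of $p_X$. It comes with maps $\iota:\mathrm{cr}F(X)\to F(X)$ and $\pi:F(X)\to\mathrm{cr}F(X)$ such that $\pi\iota=1$ and $\iota\pi=p_X$. Note that $d_x\iota=0$ and $\pi d_x=0$ for all $x\in X$. Set
$$\mathrm{in}_A=F(i_A)\,\iota,\qquad \mathrm{pr}_A=\pi\,F(r_A).$$
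Then $\mathrm{pr}_A\mathrm{in}_A=1$. Also $\mathrm{in}_A\mathrm{pr}_A=p_A$, because $i_A\delta_x=\delta_xi_A$ for $x\in A$. These maps therefore give a decomposition, natural in $F$,
$$F(X)\cong\bigoplus_{A\subseteq X}\mathrm{cr}F(A).\tag{1}$$

The functor $F$ is *reduced* if $F(\emptyset)=\mathrm{cr}F(\emptyset)$ is zero. It has *degree at most $n$* if, whenever $X=X_0\sqcup\dots\sqcup X_n$, the maps $F(r_{X\setminus X_i})$ have zero common kernel.

**Lemma 1.** *$F$ has degree at most $n$ if and only if $\mathrm{cr}F(A)=0$ whenever $|A|>n$. Equivalently, $p_A=0$ whenever $|A|>n$.*

*Proof.* The maps $F(r_{X\setminus X_i})$ and $d_{X_i}$ have the same kernel. So the common kernel is the image of $\prod_i(1-d_{X_i})$, which is the sum of the $p_A$ over the sets $A$ meeting every $X_i$. Every such $A$ has more than $n$ elements. Conversely, any $A$ with more than $n$ elements occurs: partition $X=A$ into $n+1$ nonempty parts. ∎

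## 3. Proof of Theorem A

### Homomorphisms as spans

A map $f:S\to Y$ induces a homomorphism $f_*:\langle S\rangle\to\langle Y\rangle$. A decorated map $\varphi:S\rightsquigarrow X$ induces $\varphi^*:\langle X\rangle\to\langle S\rangle$, sending $x$ to $\omega_x\big((s)_{s\in\varphi^{-1}x}\big)$.

An element of $\langle Y\rangle=\coprod_m\mathcal P(m)\times_{\Sigma_m}Y^m$ is an operation with inputs labelled by elements of $Y$, taken up to bijection of the input set. Apply this to the image of each generator. It follows that every homomorphism $\langle X\rangle\to\langle Y\rangle$ has the form $f_*\varphi^*$, where the *span* $(\varphi:S\rightsquigarrow X,\ f:S\to Y)$ is unique up to bijection of $S$.

The following identities are checked by evaluating on a generator. In (2), $b$ is a bijection. In (3), $(\chi,h)$ is the pullback of $(f,\psi)$.
$$(gf)_*=g_*f_*,\qquad(\varphi\chi)^*=\chi^*\varphi^*,\qquad b^*=(b^{-1})_*,\tag{2}$$
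$$\psi^*f_*=h_*\chi^*,\tag{3}$$
$$\delta_yf_*=f_*\delta_{f^{-1}y},\qquad\varphi^*\delta_x=\delta_{\varphi^{-1}x}\,\varphi^*,\tag{4}$$
$$f_*i_T=i_{fT}(f_T)_*,\qquad r_T\varphi^*=(\varphi_T)^*r_{\varphi T}.\tag{5}$$

Restriction is also compatible with composition:
$$(gh)_U=g_{hU}h_U,\qquad(\varphi\chi)_U=\varphi_{\chi U}\chi_U.\tag{6}$$
For decorated maps, this is associativity of substitution, together with the fact that an operation of $\chi$ having no input in $U$ becomes $e$.

### From functors to pseudo-Mackey functors

Given $F$, put $M(X)=\mathrm{cr}F(X)$. For surjective $f$ and $\varphi$, define
$$M_*(f)=\pi F(f_*)\iota,\qquad M^*(\varphi)=\pi F(\varphi^*)\iota.$$
All fibres are nonempty, so (4) gives $d_yF(f_*)\iota=0$ and $\pi F(\varphi^*)d_x=0$ for all $y$ and $x$. Consequently,
$$F(f_*)\,\iota=\iota\,M_*(f),\qquad\pi\,F(\varphi^*)=M^*(\varphi)\,\pi.\tag{7}$$
By (2) and (7), $M_*$ and $M^*$ are functorial and satisfy (M1).

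Now take an arbitrary span $(\varphi,f)$ with apex $S$. Insert $1=\sum_{T\subseteq S}\mathrm{in}_T\mathrm{pr}_T$ between $F(f_*)$ and $F(\varphi^*)$. Applying (5) and then (7) gives
$$F(f_*\varphi^*)=\sum_{T\subseteq S}\mathrm{in}_{fT}\;M_*(f_T)\,M^*(\varphi_T)\;\mathrm{pr}_{\varphi T}.\tag{$\star$}$$

For surjective $f$ and $\psi$, equations (7) and (3) give
$$M^*(\psi)M_*(f)=\pi F(\psi^*f_*)\iota=\pi F(h_*\chi^*)\iota.$$
Expand the right side by $(\star)$. The outer maps $\pi$ and $\iota$ select exactly the terms with $hU=S'$ and $\chi U=S$. This is (M2).

A natural transformation commutes with all the maps used here. We have therefore defined a functor
$$\mathrm{cr}:\mathrm{Fun}(\mathrm{Free}(\mathcal P),\mathcal A)\longrightarrow\mathrm{PMack}(\mathcal P,\mathcal A).$$

### From pseudo-Mackey functors to functors

Given $M$, put $\widehat M(X)=\bigoplus_{A\subseteq X}M(A)$, and *define* $\widehat M(f_*\varphi^*)$ by the right side of $(\star)$. By (M1), this does not depend on the choice of span. The identity span gives $\sum_T\mathrm{in}_T\mathrm{pr}_T=1$.

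Let $u=f_*\varphi^*:X\to Y$ and $v=g_*\psi^*:Y\to Z$ have apexes $S$ and $S'$. Let $R=S\times_YS'$, with projections $\chi$ and $h$. By (2) and (3), $vu=(gh)_*(\varphi\chi)^*$. By definition,
$$\widehat M(v)\widehat M(u)=\sum_{\substack{T\subseteq S,\ T'\subseteq S'\\ fT=\psi T'}}\mathrm{in}_{gT'}\,M_*(g_{T'})\,\big[M^*(\psi_{T'})M_*(f_T)\big]\,M^*(\varphi_T)\,\mathrm{pr}_{\varphi T}.$$
The pullback of $(f_T,\psi_{T'})$ is $T\times_YT'\subseteq R$, and its projections are the restrictions of $\chi$ and $h$. So by (M2), the bracket equals the sum of $M_*(h_U)M^*(\chi_U)$ over all $U\subseteq R$ with $\chi U=T$ and $hU=T'$.

Each subset $U\subseteq R$ occurs for exactly one pair $(T,T')$, namely $(\chi U,hU)$. Using (6), we obtain
$$\widehat M(v)\widehat M(u)=\sum_{U\subseteq R}\mathrm{in}_{ghU}\,M_*\big((gh)_U\big)\,M^*\big((\varphi\chi)_U\big)\,\mathrm{pr}_{\varphi\chi U}=\widehat M(vu).$$
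Thus $\widehat M$ is a functor. A morphism $M\to N$ induces $\widehat M\to\widehat N$ summand by summand.

### The two constructions are inverse

Equations (1) and $(\star)$ say precisely that $F\cong\widehat{\mathrm{cr}F}$, naturally in $F$.

Conversely, $\delta_x$ is given by the span whose two legs are the inclusion of $X\setminus\{x\}$ in $X$, with identity operations on the nonempty fibres. Hence $\widehat M(\delta_x)$ is the projection onto the summands $M(A)$ with $x\notin A$. So $\mathrm{cr}\widehat M(X)$ is the summand $M(X)$.

For surjections $f$ and $\varphi$ with source $S$, only the term $T=S$ of $(\star)$ contributes to $\pi\widehat M(f_*)\iota$ and to $\pi\widehat M(\varphi^*)\iota$. These maps are therefore $M_*(f)$ and $M^*(\varphi)$. Thus $\mathrm{cr}\widehat M\cong M$, naturally in $M$.

Finally, a morphism of unitary operads $\mathcal P\to\mathcal Q$ induces a functor $\mathrm{Free}(\mathcal P)\to\mathrm{Free}(\mathcal Q)$ compatible with $\delta_x$, $f_*$ and $\varphi^*$. So $\mathrm{cr}$ commutes with restriction along operad morphisms. This proves Theorem A. ∎

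## 4. Proof of Theorems B and C

A *shear* is an endomorphism $s:X\to X$ in $\mathbf{mon}$ that sends one generator $y$ to $xy$, for some generator $x\ne y$, and fixes all other generators. In $\mathbf{gr}$ it has the inverse $y\mapsto x^{-1}y$. Everything in this section applies equally to the skeleta with objects $\{1,\dots,m\}$.

**Lemma 2.** *If $F:\mathbf{mon}\to\mathcal A$ has degree at most $n$, then $(F(s)-1)^{n+1}=0$ for every shear $s$. In particular, $F(s)$ is invertible.*

*Proof.* Take a set $K=\{z_0,\dots,z_n\}$ of new generators. Define
$$\alpha:X\to X\sqcup K,\quad y\mapsto z_0z_1\cdots z_ny,\qquad\qquad\beta:X\sqcup K\to X,\quad z_i\mapsto x,$$
with all other generators fixed. For $J\subseteq K$ we have $\beta\delta_J\alpha=s^{\,n+1-|J|}$. Hence
$$(F(s)-1)^{n+1}=\sum_{J\subseteq K}(-1)^{|J|}F(\beta\delta_J\alpha)=F(\beta)\Big(\prod_{z\in K}(1-d_z)\Big)F(\alpha).$$
The middle factor equals $\sum_{A\supseteq K}p_A$, which is zero by Lemma 1. ∎

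**Lemma 3.** *For any category $\mathcal D$, restriction along $j$ is an isomorphism from $\mathrm{Fun}(\mathbf{gr},\mathcal D)$ onto the full subcategory of functors $\mathbf{mon}\to\mathcal D$ that invert all shears.*

The reason is that a monoid is a group exactly when $(a,b)\mapsto(a,ab)$ is bijective.

*Proof.* Let $q:\mathbf{mon}\to\mathcal E$ be the localization obtained by formally adjoining inverses of the shears [GZ, I.1]. It has the same objects as $\mathbf{mon}$, and a functor that inverts shears factors uniquely through $q$.

Every arrow of $\mathcal E$ is a composite of arrows from $\mathbf{mon}$ and inverses of such arrows. This gives the following principle.

> (N) A family of maps between two functors on $\mathcal E$ is natural as soon as it is natural for the arrows from $\mathbf{mon}$.

Thus $q$ has the property claimed for $j$. Write $j=\bar\jmath q$. It suffices to show that $\bar\jmath:\mathcal E\to\mathbf{gr}$ is an isomorphism.

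*Step 1: disjoint union remains a coproduct in $\mathcal E$.* If $s$ is a shear, so are $s\sqcup1$ and $1\sqcup s$. Therefore the functors $-\sqcup Y$ and $X\sqcup-$ descend to $\mathcal E$. Applying (N) in each variable in turn gives $(u\sqcup1)(1\sqcup v)=(1\sqcup v)(u\sqcup1)$, so $\sqcup$ is a bifunctor on $\mathcal E$.

By (N), the two inclusions $i_1,i_2$, the folding maps $\nabla:Y\sqcup Y\to Y$ and the maps $0_Y:\emptyset\to Y$ remain natural. They still satisfy
$$\nabla i_1=\nabla i_2=1,\qquad\nabla(i_1\sqcup i_2)=1,\qquad0_\emptyset=1.$$
It follows that $(u,v)\mapsto\nabla(u\sqcup v)$ is inverse to $w\mapsto(wi_1,wi_2)$. Also, every $w:\emptyset\to Y$ equals $w0_\emptyset=0_Y$.

Put $G_Y=\mathcal E(\mathrm{pt},Y)$. Restriction to the generators now gives a bijection $\mathcal E(X,Y)\cong G_Y^X$.

*Step 2: each $G_Y$ is a group.* A word $w\in\langle X\rangle=\mathbf{mon}(\mathrm{pt},X)$ defines an operation
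$$G_Y^X\to G_Y,\qquad a\mapsto a\circ q(w).$$
Generators give the projections, and substitution of words gives composition of operations. So these operations make $G_Y$ a monoid. By construction, $q:\langle Y\rangle\to G_Y$ is a homomorphism, and so is postcomposition with any arrow of $\mathcal E$.

Precomposition with the shear on $\{x,y\}$ is the map $(a,b)\mapsto(a,ab)$ on $G_Y^2$. It is bijective, so every element of $G_Y$ has a right inverse. Hence $G_Y$ is a group.

*Step 3: the inverse of $\bar\jmath$.* Let $k_Y:\mathrm{Fr}(Y)\to G_Y$ be the homomorphism with $k_Y(y)=q(y)$ for $y\in Y$. Taking powers gives maps
$$k:\mathbf{gr}(X,Y)=\mathrm{Fr}(Y)^X\longrightarrow G_Y^X=\mathcal E(X,Y),$$
and $kj=q$. For $v\in\mathbf{gr}(Y,Z)$, the homomorphisms $w\mapsto k(v)\circ k_Y(w)$ and $w\mapsto k_Z(v(w))$ agree on generators, so they are equal. Thus $k$ is a functor.

The map $\bar\jmath:G_Y\to\mathrm{Fr}(Y)$ is a homomorphism, since $\bar\jmath(a\circ q(w))=\bar\jmath(a)\circ j(w)$. It sends $q(y)$ to $y$. So $\bar\jmath k_Y=1$, and hence $\bar\jmath k=1$. Finally, $k\bar\jmath q=kj=q$ gives $k\bar\jmath=1$, by the universal property of $q$. ∎

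**Proof of Theorem B.** By Lemmas 2 and 3, every functor of degree at most $n$ on $\mathbf{mon}$ extends uniquely to $\mathbf{gr}$, and so does every natural transformation between two such functors. Reducedness and degree depend only on the objects $F(X)$ and the idempotents $d_x$. These are the same for a functor on $\mathbf{gr}$ and for its restriction to $\mathbf{mon}$. ∎

**Proof of Theorem C.** Combine Theorem B, Theorem A for $\mathcal P=\mathcal As$, and Lemma 1. ∎

**Remark.** The extension to $\mathbf{gr}$ is explicit. Given $u\in\mathbf{gr}(X,Y)$, replace each letter $y^{-1}$ by a new letter $y'$ to obtain $\tilde u\in\mathbf{mon}(X,Y\sqcup Y')$. Let $s_y$ be the shear $y'\mapsto yy'$. Then $u=r_Y\big(\prod_ys_y^{-1}\big)\tilde u$ in $\mathbf{gr}$, and Lemma 2 gives
$$F(u)=F(r_Y)\,\prod_{y\in Y}\Big(\sum_{m=0}^n\big(1-F(s_y)\big)^m\Big)\,F(\tilde u).$$

## 5. Loops and other operads

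Suppose that $\mathcal P$ has a chosen binary operation $xy$ for which $e$ is a two-sided unit. Call a $\mathcal P$-algebra a *$\mathcal P$-loop* if all its left and right multiplications are bijective.

With the two divisions adjoined as operations, $\mathcal P$-loops form a variety, so free $\mathcal P$-loops exist. Every $\mathcal P$-homomorphism between $\mathcal P$-loops preserves the divisions. Let $\mathrm{Loop}(\mathcal P)$ be the category of free $\mathcal P$-loops on finite sets. Section 2 applies to it unchanged.

**Theorem D.** *Restriction is an isomorphism*
$$\mathrm{Pol}_n(\mathrm{Loop}(\mathcal P),\mathcal A)\cong\mathrm{Pol}_n(\mathrm{Free}(\mathcal P),\mathcal A).$$
*Both categories are equivalent to the category of those $M\in\mathrm{PMack}(\mathcal P,\mathcal A)$ that vanish on $\emptyset$ and on all sets with more than $n$ elements.*

*Proof.* Repeat §4, calling both $y\mapsto xy$ and $y\mapsto yx$ shears. In $\mathrm{Loop}(\mathcal P)$, their inverses are $y\mapsto x\backslash y$ and $y\mapsto y/x$.

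In Lemma 2, take $\alpha(y)=z_0(z_1(\cdots(z_ny)\cdots))$, or its mirror image for the second kind of shear. The identity $\beta\delta_J\alpha=s^{n+1-|J|}$ uses only that $e$ is a unit.

In Lemma 3, Step 1 is unchanged. Step 2 makes $G_Y$ a $\mathcal P$-algebra in which $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(a,ba)$ are bijective, that is, a $\mathcal P$-loop. Step 3 then applies with the free $\mathcal P$-loop in place of $\mathrm{Fr}(Y)$.

The last assertion follows from Theorem A and Lemma 1. ∎

For the commutative operad, Theorem D is the classification in [BDFP] of polynomial functors on free abelian groups. For the operad of unital magmas, it is the statement about free loops announced in [HPV].
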